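\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\prb}[1]{\textnormal{\scshape #1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Inapproximability of Shortest Paths\\ on Independent Set Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distance between two independent sets of an $n$-vertex graph in the skeleton of its independent set polytope.
Cardinal, Mann, Suzuki, Suzuki, Tamura and Zhou (MFCS 2026) proved that this distance is NP-hard to approximate within $(1-\eps)\ln n$, and asked for the gap to the trivial linear upper bound to be narrowed.
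We show that it is NP-hard to distinguish distance at most $2$ from distance at least $n^{1-\eps}$, for every $\eps>0$, even on planar graphs of maximum degree three.
The exponent, the distance and the degree are all best possible.
The same gap holds for bipartite perfect matching polytopes, and hence for 0/1 polytopes in $\mathbb{R}^n$ given by a totally unimodular system of $O(n)$ inequalities.
For perfect graphs we obtain the gap $2$ versus $n^{1/2-\eps}$.
For monotone paths the gap grows to $2$ versus $n-n^{\eps}$, already on independent set polytopes of bipartite graphs.
Consequently, unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time approximation ratio for a shortest monotone path to the unique optimum of a linear program over a 0/1 polytope is asymptotically $n/2$.
\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration}~\cite{Ito11}, one feasible solution of a problem has to be turned into another by elementary steps.
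When the solutions are the vertices of a polytope, its edges are a natural choice of steps.
A shortest reconfiguration sequence is then a shortest path in the skeleton of the polytope, the graph on which the simplex method walks.

This paper concerns the \emph{independent set polytope} of a graph $G$, whose vertices are the characteristic vectors of the independent sets of $G$.
Its edges have a simple description.

\begin{theorem}[Chv\'atal~\cite{Chvatal}]\label{thm:chvatal}
Distinct independent sets $I$ and $J$ of $G$ span an edge of the independent set polytope exactly when their symmetric difference $I\sd J$ induces a connected subgraph.
\end{theorem}

Cardinal, Mann, Suzuki, Suzuki, Tamura and Zhou~\cite{CMSSTZ} introduced the resulting shortest path problem under the name \prb{SymISR}.
Two independent sets of an $n$-vertex graph are at distance at most $n$, and distance one is easy to recognize, so the approximation ratio $n/2$ is trivial.
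The lower bound of~\cite{CMSSTZ} is logarithmic.
We show that the trivial ratio is close to the truth.

\subsection{Related Work}

\subsubsection*{Independent Set Reconfiguration.}
Cardinal et al.~\cite{CMSSTZ} prove two hardness results for \prb{SymISR}.
On planar graphs of maximum degree six and degeneracy two, it is NP-complete to decide whether two steps suffice, which excludes ratios below $3/2$.
On split graphs, approximation within $(1-\eps)\ln n$ is NP-hard.
They also solve the problem in polynomial time on block graphs, cographs, bipartite chain graphs, paths and cycles.
Hoang et al.~\cite{HOST} obtain $n^{1-\eps}$-inapproximability for MaxMin independent set reconfiguration.
That problem optimizes the sizes of the intermediate sets, not the number of steps.

\subsubsection*{Perfect Matching Polytopes.}
Deciding whether two perfect matchings of a bipartite graph are at distance two on the perfect matching polytope is NP-hard~\cite{Aich,Ito22}.
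Cardinal and Steiner~\cite{CS} showed that finding a path within any constant factor of the shortest is NP-hard, even for maximum degree three.
Under the exponential time hypothesis (ETH), they raised the factor to order $\log n/\log\log n$.
Their proof starts from the inapproximability of longest directed cycles, due to Bj\"orklund, Husfeldt and Khanna~\cite{BHK}.

\subsubsection*{Monotone Paths and Linear Programming.}
A path in the skeleton is \emph{monotone} if a given linear objective strictly increases at every step.
De Loera, Kafer and Sanit\`a~\cite{DKS} showed that a shortest monotone path to an optimum is NP-hard to approximate within a factor below two.
This was strengthened in~\cite{CS}, and then to $(1-\eps)\ln n$ in~\cite{CMSSTZ}.
To our knowledge, the last bound is the strongest one previously known for paths, monotone or not, on polytopes given by inequalities.
A logarithmic bound is also known for hypergraphic polytopes~\cite{Cunha}, and exact distances are NP-hard to compute even on simple polytopes~\cite{BS,Dorfer}.
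In the other direction, a 0/1 polytope in $\mathbb{R}^n$ has diameter at most $n$~\cite{Naddef}, and a monotone path of at most that length can be found efficiently~\cite{BDKS}.

More is known for \emph{circuit walks}, which may leave the skeleton.
Black, N\"obel and Steiner~\cite{BNS} proved that shortest monotone circuit walks are NP-hard to approximate within $m^{1-\eps}$, where $m$ is the number of inequalities, already on polygons.
They also observed that a factor linear in $m$ cannot be shown hard on polygons, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:planar}, is that distance at most $2$ is NP-hard to distinguish from distance at least $n^{1-\eps}$ on planar graphs of maximum degree three.
Compared with~\cite{CMSSTZ}, this lowers the degree from six to three and raises the inapproximability factor from logarithmic to almost linear.
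The exponent is optimal because distances are at most $n$.
The other two parameters are optimal because distance one and maximum degree two are tractable~\cite{CMSSTZ}.
Under the ETH, and without planarity, we exclude every ratio $o(n/\log n)$.

We then turn to perfect graphs.
For line graphs of bipartite graphs we prove hardness within $n^{1/2-\eps}$ (Theorem~\ref{thm:line}).
On the face formed by the perfect matchings, the same construction gives $n^{1-\eps}$ (Theorem~\ref{thm:pm}).
For bipartite graphs we prove that monotone distance $2$ is NP-hard to distinguish from monotone distance at least $n-n^{\eps}$ (Theorem~\ref{thm:mono}).
Table~\ref{tab:results} compares these bounds with the earlier ones.

\begin{table}[t]
\centering
\small
\begin{tabular}{lll}
\hline
Problem & Earlier factor & This paper\\
\hline
\prb{SymISR}, general graphs & $(1-\eps)\ln n$ \cite{CMSSTZ} & $n^{1-\eps}$\\
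\prb{SymISR}, planar, bounded degree & $3/2-\eps$, degree $6$ \cite{CMSSTZ} & $n^{1-\eps}$, degree $3$\\
\prb{SymISR}, perfect graphs & $(1-\eps)\ln n$ \cite{CMSSTZ} & $n^{1/2-\eps}$\\
Bipartite perfect matching polytopes & every constant \cite{CS} & $n^{1-\eps}$\\
0/1 polytopes with $O(n)$ inequalities & $(1-\eps)\ln n$ \cite{CMSSTZ} & $n^{1-\eps}$\\
The same, monotone paths & $(1-\eps)\ln n$ \cite{CMSSTZ} & $(1/2-\eps)n$\\
Monotone circuit walks, $m$ inequalities & $m^{1-\eps}$ \cite{BNS} & $(1/4-\eps)m$\\
\hline
\end{tabular}
\caption{Approximation factors that are NP-hard to achieve. In the last row, the earlier bound holds in dimension two, whereas ours needs unbounded dimension.}
\label{tab:results}
\end{table}

None of the reductions uses the PCP theorem.
For unrestricted paths, we put many copies of one gadget in a row.
A single step can cross a previously untouched copy only if it solves an NP-hard problem.
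If that problem has no solution, each step reaches at most two new copies, whatever the earlier steps have done.
For monotone paths, one hub vertex allows almost all vertices of the graph to be changed at once, and the objective makes it NP-hard to decide whether the hub can ever be used.

\subsubsection*{Consequences for Linear Programming}

The polytopes in Theorems~\ref{thm:pm} and~\ref{thm:mono} have small explicit descriptions.
Call a 0/1 polytope in $\mathbb{R}^n$ a \emph{small TU polytope} if it is given by $O(n)$ inequalities, each of the form $a^{\top}x\le b$ or $a^{\top}x\ge b$, whose coefficient matrix is a totally unimodular 0/1 matrix.
The following three statements are proved in Section~\ref{sec:perfect}.

\begin{corollary}\label{cor:polytope}
For every $\eps>0$, the distance between two given vertices of a small TU polytope in $\mathbb{R}^n$ is NP-hard to approximate within $n^{1-\eps}$.
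\end{corollary}

\begin{corollary}\label{cor:monotone}
Consider the problem of finding a shortest monotone path from a given vertex to the optimum of a linear program, where the optimum is unique and the feasible region is a 0/1 polytope in $\mathbb{R}^n$, $n\ge2$, given by inequalities.
The ratio $n/2$ can be achieved in polynomial time.
For every $\eps>0$, the ratio $(1/2-\eps)n$ is NP-hard to achieve, even on small TU polytopes.
\end{corollary}

\begin{corollary}\label{cor:circuit}
For every $\eps>0$, the length of a shortest monotone circuit walk from a given vertex to the optimum of a linear program with $m$ inequalities is NP-hard to approximate within $(1/4-\eps)m$, even on small TU polytopes.
\end{corollary}

Theorem~\ref{thm:mono} also limits pivot rules.
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time rule for choosing an improving edge can guarantee fewer than $n-n^{\eps}$ steps on 0/1 polytopes, even on programs where two steps suffice.
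Thus the guarantee of $n$ steps in~\cite{BDKS} remains asymptotically optimal under this promise.

Section~\ref{sec:prelim} fixes notation and isolates the counting argument.
Section~\ref{sec:planar} treats planar graphs, and Section~\ref{sec:perfect} treats the two classes of perfect graphs.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless we call them multigraphs.
We write $[L]=\{1,\dots,L\}$, and $G[X]$ for the subgraph of $G$ induced by $X$.
A graph is \emph{subcubic} if its maximum degree is at most three.
It is \emph{$2$-degenerate} if each nonempty subgraph has a vertex of degree at most two.
Throughout, $\eps$ is a constant, and we may assume $0<\eps<1$.

We use the ETH in the form given by the sparsification lemma~\cite{IPZ}: for some $\delta>0$, \prb{3-SAT} with $\mu$ clauses cannot be decided in time $O(2^{\delta\mu})$.

We also use some classical facts about a bipartite graph $K$ without isolated vertices; see~\cite{Schrijver}.
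Its line graph is perfect.
Its independent set polytope is described by $x\ge0$ and $x_u+x_v\le1$ for all edges $uv$.
Its perfect matching polytope is described by $x\ge0$ and $\sum_{e\ni v}x_e=1$ for all vertices $v$.
Both systems are totally unimodular.
Two perfect matchings are adjacent on the latter polytope if and only if their symmetric difference is a single cycle.

\subsubsection*{Problem.}
A \emph{reconfiguration sequence} of length $\ell$ is a sequence $\langle I_0,\dots,I_\ell\rangle$ of independent sets of $G$ in which each set $X_\tau=I_{\tau-1}\sd I_\tau$ is nonempty and induces a connected subgraph.
The sets $X_\tau$ are its \emph{flips}.
Let $\dist(I_s,I_t)$ be the least length of such a sequence from $I_s$ to $I_t$.
By Theorem~\ref{thm:chvatal}, this is the distance in the skeleton.
Given $G$, $I_s$, $I_t$ and $k$, \prb{SymISR} asks whether $\dist(I_s,I_t)\le k$.

For vertex weights $c$, write $c(I)=\sum_{v\in I}c(v)$.
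A sequence is \emph{monotone} if $c(I_0)<\dots<c(I_\ell)$, and $\dist_c(I_s,I_t)$ is the least length of a monotone sequence from $I_s$ to $I_t$.

Our lower bounds are gap statements, so they apply even to algorithms that only estimate the optimal length.
If the gap $2$ versus $n^{\alpha-\eps}$ is NP-hard for every $\eps$, then so is approximation within $n^{\alpha-\eps}$ for every $\eps$.

The next lemma is used in both of our chain constructions.

\begin{lemma}\label{lem:count}
Let $X_1,\dots,X_\ell$ and $B_1,\dots,B_L$ be sets such that every $B_i$ meets some $X_\tau$.
Call $B_i$ \emph{fresh at time $\tau$} if it is disjoint from $X_1,\dots,X_{\tau-1}$.
Suppose that, whenever $B_i$ is fresh at time $\tau$ and $a<i<b$, the set $X_\tau$ does not meet both $B_a$ and $B_b$.
Then $\ell\ge L/2$.
\end{lemma}
\begin{proof}
Assign each $i\in[L]$ to the first time $\tau$ at which $X_\tau$ meets $B_i$.
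Then $B_i$ is fresh at time $\tau$, so $i$ is the smallest or the largest element of $\{j\mid X_\tau\cap B_j\ne\emptyset\}$.
Hence at most two indices are assigned to each time.
\end{proof}

\section{Hardness for Planar Subcubic Graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
For every $\eps>0$, given an $n$-vertex graph $G$ and independent sets $I_s$ and $I_t$, it is NP-hard to distinguish
\[
\dist(I_s,I_t)\le 2 \qquad\text{from}\qquad \dist(I_s,I_t)\ge n^{1-\eps}.
\]
This holds even if $G$ is planar, subcubic and $2$-degenerate.
\end{theorem}

Like Cardinal et al.~\cite{CMSSTZ}, we start from Pilz's version of planar satisfiability.

\begin{theorem}[Pilz~\cite{Pilz}]\label{thm:pilz}
Satisfiability is NP-complete for CNF formulas with at most three literals per clause that come with a plane drawing of the incidence graph together with a cycle through all variables and clauses, in which the edges of positive occurrences lie inside the cycle and the edges of negative occurrences lie outside.
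\end{theorem}

Let $\phi$ be such a formula.
By cutting the cycle open, we may assume that the variables and clauses are points on a horizontal line, with the positive occurrences drawn above the line and the negative ones below it.

We may also assume that \emph{each clause has at most two literals of each sign}.
Indeed, let $(\lambda_1\vee\lambda_2\vee\lambda_3)$ be a clause of three positive literals, whose edges leave its point in this order from left to right.
Take a new variable $y$, and replace the point by three consecutive points representing
\[
(\lambda_1\vee\lambda_2\vee\neg y),\qquad y,\qquad (y\vee\lambda_3).
\]
The two new edges join consecutive points, so they can be drawn just below and just above the line, respectively, without crossings.
Satisfiability is unchanged.
For three negative literals, exchange $y$ with $\neg y$ in the two clauses, and exchange the two sides of the line.

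\subsection{Construction}

We first encode $\phi$ as the problem of finding a path that avoids forbidden pairs.
Such encodings go back to Gabow, Maheshwari and Osterweil~\cite{GMO}; see also~\cite{FKMP} for induced directed paths in planar digraphs.
We then turn this encoding into a gadget, and chain copies of the gadget.

\paragraph{The network.}
A \emph{network} is a connected multigraph with a left and a right terminal, both of degree one.
A \emph{route} is a path between the terminals.
A single edge is a network, and we build larger ones with two operations.
\begin{itemize}
\item $A\cdot B$ identifies the right terminal of $A$ with the left terminal of $B$. A route of $A\cdot B$ is a route of $A$ followed by a route of $B$.
\item $A\parallel B$ identifies the two left terminals, identifies the two right terminals, and attaches a new pendant edge at each of the two resulting vertices. The free ends of these edges are the new terminals. A route of $A\parallel B$ consists of the two new edges and a route of exactly one of $A$ and $B$.
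\end{itemize}
Both operations keep the maximum degree at most three.

For each occurrence $a$ of a variable in a clause, we introduce two edges $e_a$ and $g_a$.
For a variable $x$, let $P_x^+$ be a path consisting of the edges $g_a$ of the positive occurrences of $x$ and one further edge.
Define $P_x^-$ in the same way from the negative occurrences, and put
\[
\Gamma_x=P_x^+\parallel P_x^-.
\]
For a clause $C$ with exactly one positive occurrence $a$, let $W_C^+=e_a$.
If $C$ has two positive occurrences $a$ and $b$, take two new edges $f_a$ and $f_b$, and let
\[
W_C^+=(e_a\parallel f_a)\cdot(e_b\parallel f_b).
\]
In this case we call $a$ and $b$ \emph{partners}.
Define $W_C^-$, and partners among negative occurrences, in the same way.
Put $\Gamma_C=W_C^+\parallel W_C^-$ if $C$ has literals of both signs, and otherwise let $\Gamma_C$ be the one of these two networks that is defined.
See Figure~\ref{fig:clause}.
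In each of $P_x^\pm$ and $W_C^\pm$, the occurrences appear in the left-to-right order in which their edges leave $x$ or $C$ in the drawing of $\phi$.

Let $\Gamma$ be obtained by composing all the networks $\Gamma_x$ and $\Gamma_C$ with the operation ``$\cdot$'', in their order along the line.
Denote its terminals by $p$ and $q$.
The \emph{conflicts} of $\Gamma$ are the pairs $\{e_a,g_a\}$ for all occurrences $a$, and the pairs $\{f_a,f_b\}$ for all partners $a,b$.
Every edge lies in at most one conflict.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,
 v/.style={circle,fill,inner sep=1.5pt},
 e/.style={circle,draw,inner sep=1pt,font=\small}]
\node[v] (l) at (0,0) {};   \node[v] (l1) at (1,0) {};
\node[v] (a1) at (2,1) {};  \node[v] (a2) at (4,1) {};
\node[v] (m) at (5,1) {};
\node[v] (b1) at (6,1) {};  \node[v] (b2) at (8,1) {};
\node[v] (r1) at (9,0) {};  \node[v] (r) at (10,0) {};
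\node[e] (ea) at (3,1.7) {$e_a$}; \node[e] (fa) at (3,0.3) {$f_a$};
\node[e] (eb) at (7,1.7) {$e_b$}; \node[e] (fb) at (7,0.3) {$f_b$};
\node[e] (ec) at (5,-0.9) {$e_c$};
\draw (l)--(l1)--(a1)--(ea)--(a2)--(m)--(b1)--(eb)--(b2)--(r1)--(r);
\draw (a1)--(fa)--(a2);
\draw (b1)--(fb)--(b2);
\draw (l1)--(ec)--(r1);
\draw[dashed] (fa)--(fb);
\draw[dashed] (ea)--(3,2.5) node[above] {to $g_a$};
\draw[dashed] (eb)--(7,2.5) node[above] {to $g_b$};
\draw[dashed] (ec)--(5,-1.7) node[below] {to $g_c$};
\end{tikzpicture}
\caption{The network $\Gamma_C$ of a clause with positive occurrences $a,b$ and a negative occurrence $c$. Dots are vertices, circles label edges, and dashed lines are conflicts.}
\label{fig:clause}
\end{figure}

\paragraph{The gadget.}
Let $H$ be the graph obtained from $\Gamma$ by subdividing every edge once and then, for each conflict, joining its two subdivision vertices by an edge.
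We identify each edge of $\Gamma$ with its subdivision vertex, so $V(H)=V(\Gamma)\cup E(\Gamma)$.
The set $S=V(\Gamma)$ is independent in $H$, and $|V(H)|$ is linear in the size of $\phi$.

\paragraph{The chain.}
Let $L$ be a positive integer, to be chosen later.
Take disjoint copies $H_1,\dots,H_L$ of $H$, and write $p_i$, $q_i$ and $S_i$ for the copies of $p$, $q$ and $S$.
For each $i\in[L]$, add two vertices $w_i,z_i$ and the edges $q_iw_i$ and $w_iz_i$.
For $i<L$, also add the edge $w_ip_{i+1}$.
Call the resulting graph $G$, and set
\[
I_s=S_1\cup\dots\cup S_L,\qquad I_t=I_s\cup\{z_1,\dots,z_L\}.
\]
Both sets are independent.
The leaves $z_i$ play the same role as in the caterpillar example of~\cite{CMSSTZ}.
The \emph{blocks} $B_i=V(H_i)\cup\{w_i,z_i\}$ partition $V(G)$, so $n=\kappa L$ with $\kappa=|V(H)|+2$.

\begin{claim}\label{clm:planar}
$G$ is planar, subcubic and $2$-degenerate.
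\end{claim}
\begin{proof}
We first draw $H$.
In the drawing of $\phi$, replace the point of each variable and each clause by a small disc.
Draw the corresponding network inside the disc from left to right, with its positive branch above its negative branch.
Within $W_C^+$, draw the edges $e_a,e_b$ above $f_a,f_b$; within $W_C^-$, draw them below.
Consecutive networks are joined along the line, which no occurrence edge crosses.

For a positive occurrence $a$, the edges $e_a$ and $g_a$ now lie on the upper boundaries of their networks.
For a negative occurrence they lie on the lower boundaries.
On each boundary, their order is the order in which the occurrence edges leave the disc.
Hence each edge $e_ag_a$ of $H$ can follow the edge of $a$ in the drawing of $\phi$.
For partners $a,b$, draw the edge $f_af_b$ close to the path joining $f_a$ to $f_b$ in $W_C^\pm$, on the side opposite to $e_a$ and $e_b$.
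No other edge is attached to that path on that side.
Thus $H$ is planar.
All edges of $G$ outside the copies of $H$ are bridges, so $G$ is planar too.

A vertex of $\Gamma$ has the same degree in $H$ as in $\Gamma$, and a subdivision vertex has degree two or three.
The terminals have degree one in $H$, and each $w_i$ has degree at most three.
So $G$ is subcubic.
A subgraph of minimum degree three would have to be a union of components of $G$.
Since $G$ is connected and has a leaf, there is no such subgraph.
\end{proof}

\subsection{Correctness}

A route of $\Gamma$ is \emph{conflict-free} if it does not contain both edges of any conflict.

\begin{lemma}\label{lem:route}
$\Gamma$ has a conflict-free route if and only if $\phi$ is satisfiable.
\end{lemma}
\begin{proof}
For each variable $x$, a route uses exactly one of $P_x^+$ and $P_x^-$.
Read the use of $P_x^-$ as ``$x$ is true'' and the use of $P_x^+$ as ``$x$ is false''.
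Then the route uses $g_a$ exactly when the literal of the occurrence $a$ is false.

Given a satisfying assignment, traverse the variable networks accordingly.
In each clause choose an occurrence $a$ with a true literal, and traverse the clause network through $e_a$ and, if $a$ has a partner $b$, through $f_b$.
This uses neither $g_a$, nor $f_a$, nor any other edge $e_{a'}$ of the clause.
So the route is conflict-free.

Conversely, a conflict-free route traverses $W_C^+$ or $W_C^-$ for every clause $C$.
It cannot use both $f_a$ and $f_b$ for partners $a,b$, so it uses $e_a$ for some occurrence $a$ in $C$.
It therefore avoids $g_a$, and the literal of $a$ is true.
\end{proof}

\begin{lemma}\label{lem:gadget}
If $\phi$ is satisfiable, then $H$ has an independent set $J$ such that $H[S\sd J]$ is a path from $p$ to $q$.
If $\phi$ is unsatisfiable, then for every independent set $J$ of $H$, the graph $H[S\sd J]$ contains no path from $p$ to $q$.
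\end{lemma}
\begin{proof}
Let $R$ be a conflict-free route, and put $J=(S\setminus V(R))\cup E(R)$.
No two elements of $E(R)$ are adjacent in $H$, and their neighbors in $S$ lie in $V(R)$.
Hence $J$ is independent.
The set $S\sd J=V(R)\cup E(R)$ induces the subdivision of $R$.

Conversely, let $J$ be independent, and suppose that $H[S\sd J]$ contains a path from $p$ to $q$.
The sets $S\setminus J$ and $J\setminus S$ are independent, so the path alternates between them.
It is therefore the subdivision of a route $R$ with $E(R)\subseteq J$.
As $J$ is independent, $R$ is conflict-free.
Both statements now follow from Lemma~\ref{lem:route}.
\end{proof}

\begin{lemma}\label{lem:chain}
If $\phi$ is satisfiable, then $\dist(I_s,I_t)\le2$.
Otherwise $\dist(I_s,I_t)\ge L/2$.
\end{lemma}
\begin{proof}
Suppose that $\phi$ is satisfiable.
Let $J_i$ be the copy in $H_i$ of the set $J$ from Lemma~\ref{lem:gadget}, and put
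\[
I_1=J_1\cup\dots\cup J_L\cup\{w_1,\dots,w_L\}.
\]
This set is independent, because $p_i,q_i\notin J_i$.
The set $I_s\sd I_1$ induces a path from $p_1$ to $w_L$ through all the $w_i$.
The set $I_1\sd I_t$ induces the same path together with the leaves $z_i$.
Thus $\langle I_s,I_1,I_t\rangle$ is a reconfiguration sequence.

Now suppose that $\phi$ is unsatisfiable, and let $\langle I_0,\dots,I_\ell\rangle$ be any reconfiguration sequence from $I_s$ to $I_t$, with flips $X_1,\dots,X_\ell$.
Every block $B_i$ meets a flip, because $z_i\in I_s\sd I_t$.
Assume that $B_i$ is fresh at time $\tau$, and that $X_\tau$ meets $B_a$ and $B_b$ with $a<i<b$.
Then $G[X_\tau]$ contains a path from $B_a$ to $B_b$.
The only edges leaving $V(H_i)$ are $w_{i-1}p_i$ and $q_iw_i$, and each of them separates $B_a$ from $B_b$.
So this path has a subpath from $p_i$ to $q_i$ inside $H_i$.

By freshness, $I_{\tau-1}\cap V(H_i)=S_i$.
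Hence $X_\tau\cap V(H_i)=S_i\sd J$ for the independent set $J=I_\tau\cap V(H_i)$.
This contradicts Lemma~\ref{lem:gadget}.
Lemma~\ref{lem:count} therefore applies and gives $\ell\ge L/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Choose $L=(2\kappa)^{\lceil1/\eps\rceil}$.
The construction takes polynomial time.
Since $n^\eps\ge L^\eps\ge2\kappa$, we have $L/2=n/(2\kappa)\ge n^{1-\eps}$.
The theorem follows from Theorem~\ref{thm:pilz}, Claim~\ref{clm:planar} and Lemma~\ref{lem:chain}.
\end{proof}

In particular, \prb{SymISR} with $k=2$ is NP-complete on planar subcubic graphs.
A longer chain gives a stronger bound under the ETH.

\begin{corollary}\label{cor:eth}
Assuming the ETH, no polynomial-time algorithm approximates $\dist(I_s,I_t)$ on subcubic graphs within a factor $o(n/\log n)$.
\end{corollary}
\begin{proof}
The drawing of $\phi$ was needed only for planarity.
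We can therefore apply the clause splitting and the construction to any 3-CNF formula with $\mu$ clauses and no unused variables, choosing all orders arbitrarily.
The graph is subcubic, Lemma~\ref{lem:chain} holds, and $\kappa\le c_1\mu$ for an absolute constant $c_1$.

Suppose that an algorithm runs in time $O(n^d)$ and has ratio $\rho(n)=o(n/\log n)$.
Fix $\delta>0$ and take $L=2^{\lceil\delta\mu\rceil}$.
Then $\log_2n\ge\delta\mu$, so for all large $\mu$,
\[
\frac L2=\frac{n}{2\kappa}\ge\frac{\delta n}{2c_1\log_2 n}>2\rho(n).
\]
The algorithm thus decides satisfiability in time $2^{d\delta\mu}\mu^{O(1)}$.
As $\delta$ is arbitrary, this contradicts the ETH.
\end{proof}

\section{On Two Classes of Perfect Graphs}\label{sec:perfect}

The graphs of Section~\ref{sec:planar} need not be perfect, and we have no short description of their polytopes.
The consequences for linear programming therefore require separate reductions.

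\subsection{Line Graphs of Bipartite Graphs}\label{sec:line}

The independent sets of the line graph of $K$ are the matchings of $K$.
By Theorem~\ref{thm:chvatal}, two matchings are adjacent exactly when their symmetric difference is a single path or a single cycle.
We prove the following two theorems with one construction.

\begin{theorem}\label{thm:pm}
For every $\eps>0$, given a subcubic bipartite graph with $n$ edges and two perfect matchings, it is NP-hard to distinguish whether their distance on the perfect matching polytope is at most $2$ or at least $n^{1-\eps}$.
\end{theorem}

\begin{theorem}\label{thm:line}
For every $\eps>0$, it is NP-hard to distinguish $\dist(I_s,I_t)\le2$ from $\dist(I_s,I_t)\ge n^{1/2-\eps}$ on $n$-vertex line graphs of subcubic bipartite graphs.
These graphs are perfect and have maximum degree at most four.
\end{theorem}

We reduce from \prb{Two Disjoint Paths}.
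An instance is a digraph $D$, without loops or parallel arcs, with four distinct vertices $p,q,p',q'$.
The question is whether $D$ has vertex-disjoint directed paths from $p$ to $q$ and from $p'$ to $q'$.
Fortune, Hopcroft and Wyllie~\cite{FHW} proved this problem NP-complete.
Creating a gap by wiring together many copies of such an instance is an idea of Bj\"orklund, Husfeldt and Khanna~\cite{BHK}, who used it for longest paths.
Switching many $4$-cycles by two long cycles is taken from Cardinal and Steiner~\cite{CS}.
Here we arrange the copies in long rows, so that Lemma~\ref{lem:count} controls an entire sequence of flips.

We may assume that all in-degrees and out-degrees in $D$ are at most two, that $p$ and $p'$ have in-degree zero and out-degree one, and that $q$ and $q'$ have in-degree one and out-degree zero.
To achieve this, first attach four new terminals by pendant arcs.
Then lead the arcs entering each old vertex $v$ through a binary in-tree with root $v$, and the arcs leaving it through a binary out-tree with root $v$.
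Every path between terminals that meets one of these two trees contains $v$, so the answer does not change.

\paragraph{Construction.}
Add to $D$ a vertex $z$ and the arcs $pz$ and $zp$.
For positive integers $T$ and $L$, take a copy of this digraph for each $(j,i)\in[T]\times[L]$, and add the arcs
\begin{align*}
&q_{j,i}\to p_{j,i+1}\quad\text{and}\quad q'_{j,i+1}\to p'_{j,i} &&(j\in[T],\ i\in[L-1]),\\
&q_{j,L}\to p'_{j,L}\quad\text{and}\quad q'_{j,1}\to p_{j+1,1} &&(j\in[T]),
\end{align*}
where $p_{T+1,1}$ means $p_{1,1}$.
All in-degrees and out-degrees are still at most two.

Form a bipartite graph $K$ with two vertices $v^-,v^+$ and an edge $v^-v^+$ for each vertex $v$ of this digraph, and with an edge $u^+v^-$ for each arc $uv$.
The graph $K$ is subcubic.
It has $n=\kappa TL$ edges, where $\kappa$ is five plus the total number of vertices and arcs of $D$ before $z$ was added.
The \emph{block} $B_{j,i}$ is the set of vertices of $K$ that come from copy $(j,i)$, and \emph{row} $j$ is $B_{j,1}\cup\dots\cup B_{j,L}$.

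Let $M_s$ be the perfect matching consisting of all edges $v^-v^+$.
Each block contains the $M_s$-alternating $4$-cycle $p^-p^+z^-z^+$.
Let $M_t$ be the perfect matching obtained from $M_s$ by switching all of these $4$-cycles.

\paragraph{Correctness.}
We first treat yes-instances, and then show that crossing an untouched block solves the instance.

\begin{lemma}\label{lem:pmyes}
If $D$ is a yes-instance, then $K$ has a perfect matching $M_1$ such that $M_s\sd M_1$ and $M_1\sd M_t$ are single cycles.
\end{lemma}
\begin{proof}
Take the two disjoint paths in every copy, together with all the arcs displayed above.
They form one directed cycle, which runs along each row, returns along the same row, and proceeds to the next.
This cycle contains every copy of $p$ and no copy of $z$.
It corresponds to an $M_s$-alternating cycle $C$ of $K$.
Put $M_1=M_s\sd C$.
Then $M_1\sd M_t$ is obtained from $C$ by replacing the edge $p^-p^+$ in each block with the path $p^-z^+z^-p^+$.
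This is again a single cycle.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $M$ and $M'$ be matchings of $K$ such that $X=M\sd M'$ is a cycle, or a path with no end in row $j$.
Let $a<i<b$, and suppose that $M$ contains all edges $v^-v^+$ of $B_{j,i}$.
If $X$ has vertices in both $B_{j,a}$ and $B_{j,b}$, then $D$ is a yes-instance.
\end{lemma}
\begin{proof}
We drop the index $j$, and write $p,q,p',q',z$ for the vertices of copy $i$.
Put $U=B_i\cup\dots\cup B_L$ and $U'=U\setminus B_i$.
Exactly two edges of $K$ leave $U$, and their ends in $B_i$ are $p^-$ and $q'^+$.
Exactly two edges leave $U'$, and their ends in $B_i$ are $q^+$ and $p'^-$.
These four are all the edges that leave $B_i$.

Every vertex of $U$ has degree zero or two in $X$.
So $X$ contains an even number of the edges leaving $U$, and likewise for $U'$.
Both numbers are positive, since $X$ is connected and meets $B_a$ and $B_b$.
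Hence $X$ contains all four edges.

Each vertex of $X$ in $B_i$ has degree two in $X$, so its $M$-edge, which has the form $v^-v^+$, belongs to $X$.
Follow $X$ into $B_i$ at $p^-$.
It runs through $p^-,p^+,v_1^-,v_1^+,v_2^-,v_2^+,\dots$, where $p,v_1,v_2,\dots$ is a directed path in copy $i$, until it leaves $B_i$ at $q^+$ or $q'^+$.
The same is true if we follow $X$ into $B_i$ at $p'^-$.
The two subpaths obtained are different components of the part of $X$ inside $B_i$, so they are vertex-disjoint.

Suppose that the subpath from $p'^-$ ends at $q^+$.
Together with the two edges leaving $U'$ and the edges of $X$ inside $U'$, it forms a nonempty $2$-regular subgraph of $X$ that avoids $p^-$.
A path or a cycle has no such proper subgraph.
So this subpath ends at $q'^+$, and the one from $p^-$ ends at $q^+$.
We obtain disjoint directed paths from $p$ to $q$ and from $p'$ to $q'$.
Neither contains $z$, because $p$ is both the only in-neighbor and the only out-neighbor of $z$.
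\end{proof}

\begin{lemma}\label{lem:pmno}
Let $D$ be a no-instance.
Consider a sequence of matchings from $M_s$ to $M_t$ whose flips $X_1,\dots,X_\ell$ are paths or cycles.
If some row contains no end of any of these paths, then $\ell\ge L/2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:count} to the vertex sets of the flips and the blocks of that row.
Each block meets a flip, since it contains edges of $M_s\sd M_t$.
If a block is fresh at time $\tau$, then the matching just before flip $X_\tau$ contains all its edges $v^-v^+$.
The remaining hypothesis thus follows from Lemma~\ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pm} and Corollary~\ref{cor:polytope}]
Take $T=1$ and $L=(2\kappa)^{\lceil1/\eps\rceil}$, so that $n^\eps\ge2\kappa$.
For a yes-instance, the distance is at most two by Lemma~\ref{lem:pmyes}.
On the perfect matching polytope every flip is a cycle.
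For a no-instance, Lemma~\ref{lem:pmno} therefore bounds the distance from below by $L/2=n/(2\kappa)\ge n^{1-\eps}$.
The corollary follows because $K$ has at most $2n$ vertices, so its perfect matching polytope is a small TU polytope in $\mathbb{R}^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Take $T=L=(2\kappa)^{\lceil1/\eps\rceil}$, and consider the line graph of $K$ with $I_s=M_s$ and $I_t=M_t$.
It has $n=\kappa L^2$ vertices, and $n^\eps\ge2\kappa$.
For a yes-instance, the distance is at most two by Lemma~\ref{lem:pmyes}.

For a no-instance, suppose that some sequence has length $\ell<L/2$.
Its flips have fewer than $L=T$ ends in total, so some row contains none of them.
This contradicts Lemma~\ref{lem:pmno}.
Hence the distance is at least $L/2=\frac12\sqrt{n/\kappa}\ge n^{1/2-\eps}$.
\end{proof}

\subsection{Monotone Sequences on Bipartite Graphs}\label{sec:mono}

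A chain spends a whole gadget to force half a step, so it does not give a linear gap.
With an objective function, a single gadget suffices.

\begin{theorem}\label{thm:mono}
Let $\eps>0$.
Given an $n$-vertex graph $G$, an independent set $I_s$, and integer weights $c$ with a unique maximum-weight independent set $I_t$, it is NP-hard to distinguish
\[
\dist_c(I_s,I_t)\le2\qquad\text{from}\qquad\dist_c(I_s,I_t)\ge n-n^{\eps}.
\]
This holds even if $G$ is connected and bipartite with at most $n+n^\eps$ edges, and all weights have absolute value at most $2n$.
\end{theorem}

We reduce from the NP-complete problem \prb{Dominating Set}~\cite{GJ}.
An instance consists of a graph $F$ with $r$ vertices and an integer $k\in[r]$.
The question is whether some set of at most $k$ vertices meets every closed neighborhood of $F$.
The two copies of $V(F)$ below are joined as in the split graph reduction of~\cite{CMSSTZ}.
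The gap comes from the hub, its leaves and the weights.

\paragraph{Construction.}
Let $V^1$ and $V^2$ be two copies of $V(F)$.
Join $u^1\in V^1$ to $v^2\in V^2$ whenever $u=v$ or $uv\in E(F)$.
Add a \emph{hub} $h$, a vertex $b$ adjacent to all of $V^1\cup\{h\}$, and a set $Z$ of $L$ leaves adjacent to $h$.
The resulting graph $G$ is connected and has $n=L+2r+2$ vertices.
It is bipartite, with sides $V^1\cup\{h\}$ and
\[
I_s=\{b\}\cup V^2\cup Z.
\]
Put $\beta=2r+2$, and define
\[
c(v)=\begin{cases}
1 & \text{if } v=b,\\
-1 & \text{if } v\in V^1\cup Z,\\
-\beta & \text{if } v\in V^2,\\
k+2-L-r\beta & \text{if } v=h.
\end{cases}
\]
Since $r\beta>k+2$, every vertex other than $b$ has negative weight.
Thus $I_t=\{b\}$ is the unique optimum.
Writing $c_0=c(I_s)=1-L-r\beta$, we have
\begin{equation}\label{eq:hub}
c(h)=c_0+k+1.
\end{equation}

\paragraph{Correctness.}
The next two lemmas show that a monotone sequence from $I_s$ can use the hub exactly when $(F,k)$ is a yes-instance.

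\begin{lemma}\label{lem:monoyes}
If $F$ has a dominating set of size at most $k$, then $\dist_c(I_s,I_t)\le2$.
\end{lemma}
\begin{proof}
Let $D^1\subseteq V^1$ be the copy of such a set, and let $I_1=D^1\cup\{h\}$.
This set is independent.
By~\eqref{eq:hub}, we have $c(I_1)=c_0+k+1-|D^1|>c_0$, and also $c(I_1)<0<c(I_t)$.
In $I_s\sd I_1=I_s\cup I_1$, the vertex $b$ is adjacent to all of $I_1$, and every vertex of $V^2\cup Z$ has a neighbor in $I_1$.
So this set induces a connected subgraph.
The set $I_1\sd I_t$ induces a star with center $b$.
\end{proof}

\begin{lemma}\label{lem:monono}
If some set of a monotone sequence starting at $I_s$ contains $h$, then $F$ has a dominating set of size at most $k$.
\end{lemma}
\begin{proof}
Let $J$ be the first set of the sequence that contains $h$, and let $I$ be its predecessor.
As $J$ is independent, it avoids $b$ and $Z$.
Monotonicity and~\eqref{eq:hub} give
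\[
c_0\le c(I)<c(J)=c_0+k+1-|J\cap V^1|-\beta\,|J\cap V^2|.
\]
The weights are integers and $\beta>k$, so
\[
J\cap V^2=\emptyset,\qquad |J\cap V^1|\le k,\qquad c(I)\le c_0+k.
\]

We claim that $V^2\subseteq I$.
Otherwise, since $h\notin I$, we would have
\[
c(I)\ge -L-r-(r-1)\beta=c_0+r+1>c_0+k,
\]
a contradiction.
Each $v^1$ is adjacent to $v^2$, so it also follows that $I\cap V^1=\emptyset$.

The flip $I\sd J$ thus contains $h$ and all of $V^2$.
As it induces a connected subgraph, each vertex of $V^2$ has a neighbor in it.
This neighbor lies in $V^1$, and hence in $J$.
Therefore $J\cap V^1$ is the copy of a dominating set of $F$, and its size is at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Choose $L=(2r+2)^{\lceil2/\eps\rceil}$, so that $n^\eps\ge(2r+2)^2$.
Then $G$ has at most $L+r^2+r+1\le n+n^\eps$ edges, and every weight has absolute value at most $L+r\beta\le2n$.
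Lemma~\ref{lem:monoyes} handles yes-instances.

For a no-instance, Lemma~\ref{lem:monono} shows that no flip of a monotone sequence from $I_s$ to $I_t$ contains $h$.
Each $z\in Z$ lies in $I_s\sd I_t$, and hence in some flip.
Since $h$ is the only neighbor of $z$, that flip is $\{z\}$.
So the sequence has length at least $L=n-(2r+2)\ge n-n^\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
The independent set polytopes in Theorem~\ref{thm:mono} are small TU polytopes.
With exponent $1/2$, the theorem gives the gap $2$ versus $n-\sqrt n$.
An algorithm with ratio $(1/2-\eps)n$ separates these cases for all large $n$, because $(1-2\eps)n<n-\sqrt n$.

The upper bound rests on a known argument~\cite{Naddef,BDKS}, which we recall.
Compute the optimum $v$ by linear programming.
If the starting vertex equals $v$ or is adjacent to it, which can be read off from the rank of the inequalities tight at both, output the path of length zero or one.
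Otherwise the optimal length is at least two, and it suffices to find a monotone path of length at most $n$.

At a vertex $u\ne v$, consider the face obtained by fixing all coordinates in which $u$ and $v$ agree.
This face contains $v$, so $u$ has an improving neighbor in it.
Such a neighbor is found in polynomial time by computing an optimal vertex of a bounded cross-section of the cone of feasible directions of the face at $u$.
All vertices are 0/1 vectors, so this neighbor agrees with $v$ in more coordinates than $u$ does.
Repeating the step reaches $v$ after at most $n$ moves.
\end{proof}

\subsubsection*{Circuit Walks.}
Let $P=\{x\mid Ax\le d\}$ be a polytope.
A \emph{circuit} is a vector $g\ne0$ for which the support of $Ag$ is inclusion-minimal among the supports of the vectors $Ay$ with $y\ne0$.
A \emph{circuit step} moves from $x\in P$ to $x+\lambda g$, where $g$ is a circuit and $\lambda>0$ is maximal subject to $x+\lambda g\in P$.
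A \emph{circuit walk} is a sequence of such steps.
Every step along an edge of $P$ is a circuit step; see~\cite{DKS}.
For our polytopes the converse holds too, as Cardinal and Steiner~\cite{CS} observed for bipartite perfect matching polytopes.

\begin{lemma}\label{lem:circuit}
Let $G$ be a bipartite graph without isolated vertices, and let $Ax\le d$ consist of the inequalities $-x_v\le0$ for $v\in V(G)$ and $x_u+x_v\le1$ for $uv\in E(G)$.
Every circuit step from a vertex of this polytope ends at an adjacent vertex.
\end{lemma}
\begin{proof}
Let $g$ be the circuit of the step.
Choose $v$ with $g_v\ne0$, and scale $g$ by a positive factor so that $|g_v|=1$.
Let $X$ be the set of vertices reachable from $v$ along edges $uw$ with $g_u+g_w=0$.
Then $G[X]$ is connected.
On $X$, the vector $g$ equals $g_v$ on the side of $v$ and $-g_v$ on the other side.

Let $g'$ agree with $g$ on $X$ and vanish elsewhere.
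Every row of $A$ that vanishes on $g$ also vanishes on $g'$.
By minimality, $Ag'$ and $Ag$ have the same support, and the nonnegativity rows then show that $g=g'$.
Thus all entries of $g$ and of $Ag$ lie in $\{0,\pm1\}$.

At a vertex of the polytope every inequality has slack $0$ or $1$, so the maximal positive step length is $1$.
The step therefore ends at an integral feasible point, that is, at an independent set.
This set differs from the initial one exactly on $X$, and Theorem~\ref{thm:chvatal} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuit}]
Take the instances of Theorem~\ref{thm:mono} with exponent $1/2$.
They are described by $m\le2n+\sqrt n$ inequalities.
By Lemma~\ref{lem:circuit}, the monotone circuit walks from $I_s$ are exactly the monotone paths from $I_s$.
For $0<\eps<1/4$ and all large $n$, we have $2(1/4-\eps)m<n-\sqrt n$, so the ratio $(1/4-\eps)m$ separates the two cases.
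\end{proof}

\section{Conclusion and Future Work}

Distances on independent set polytopes of planar subcubic graphs, and on bipartite perfect matching polytopes, are NP-hard to approximate within $n^{1-\eps}$.
For monotone paths to a unique optimum of a 0/1 polytope, the approximation threshold is asymptotically $n/2$.

Some gaps remain.
For paths that need not be monotone, we have determined the exponent but not the exact order of the best ratio.
In particular, we do not know whether the ratio $O(n/\log n)$, which would match Corollary~\ref{cor:eth}, can be achieved on subcubic graphs.
On perfect graphs, the optimal exponent lies between $1/2$ and $1$.
For linear programs with several optimal vertices, our arguments place the constant for monotone paths between $1/2$ and $1$.
Finally, Theorem~\ref{thm:mono} depends on the objective function, so it does not settle the question of~\cite{CMSSTZ} about the complexity of \prb{SymISR} itself on bipartite graphs.

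\end{document}
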